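\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Val}{\mathrm{Val}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfC}{\mathbf{C}}
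\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{A short approach to algebraic Zhou valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give short proofs of the three main theorems of Bao--Guan--Zhou on algebraic Zhou valuations, which concern jumping numbers, Tian functions and the comparison with Zhou weights. The proofs start from the fact that the Zhou valuations related to an ideal $\fq$ are the maximal elements of the compact set $\{w\colon A(w)+w(\fq)\le 1\}$. Together with local vanishing, this also gives a direct algebraic proof of the recent theorem of Bao--Guan--Mi--Sun--Yuan--Zhou that every Zhou valuation is quasi-monomial. In particular, no case of the Jonsson--Musta\c{t}\u{a} conjecture has to be quoted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
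\tableofcontents

\section{Introduction}

Throughout, $X$ is a regular excellent $\bfQ$-scheme which is Noetherian, connected and separated. Bao--Guan--Zhou \cite{BGZ25} defined Zhou valuations on such schemes and proved three main theorems about them. Our purpose is to prove these theorems, in the same generality, by simpler means. We begin with the notions that enter the statements.

\subsection{Background}

\subsubsection{Asymptotic jumping numbers}
For nonzero ideals $\fq$, $\fa$ and a nonzero graded sequence of ideals $\fa_\bullet$ on $X$, the \emph{jumping numbers} are
\[
\lct^{\fq}(\fa)\coloneqq\inf_E\frac{A(\ord_E)+\ord_E(\fq)}{\ord_E(\fa)},
\qquad
\lct^{\fq}(\fa_\bullet)\coloneqq\sup_m m\cdot\lct^{\fq}(\fa_m).
\]
Here $A$ is the log discrepancy, and $E$ ranges over the prime divisors over $X$ with $\ord_E(\fa)>0$. For a valuation $v$, put $v(\fa_\bullet)\coloneqq\inf_m v(\fa_m)/m$. One says that $v$ \emph{computes} $\lct^{\fq}(\fa_\bullet)$ if this number equals $\big(A(v)+v(\fq)\big)/v(\fa_\bullet)$.

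\subsubsection{The conjecture of Jonsson--Musta\c{t}\u{a}}
Computing valuations exist by \cite[Theorem 7.3]{JM12}, and the same paper predicts that they can be found in a very restricted class.

\begin{conjecture}[\cite{JM12}]\label{conj-JM}
Every finite jumping number $\lct^{\fq}(\fa_\bullet)$ on $X$ is computed by some quasi-monomial valuation.
\end{conjecture}

The case $\dim X\le2$ was settled in \cite{JM12}. Xu \cite{Xu20} settled the case $\fq=\cO_X$, using the minimal model program and the boundedness of complements. Very recently, Bao--Guan--Mi--Sun--Yuan--Zhou \cite{BGM+26} proved the conjecture in general, as well as its strong form, building on the results of \cite{BGZ25}.

\subsubsection{Zhou weights and analytic Zhou valuations}
Let $(\cO_o,\fm)$ be the local ring of holomorphic germs at the origin $o\in\bfC^n$. For an ideal $\fq=(g_1,\ldots,g_s)\neq0$, write $|\fq|^2=\sum|g_i|^2$. For plurisubharmonic (psh) germs at $o$, write $\varphi\preceq\psi$ if $\varphi\le\psi+O(1)$ near $o$. Let $\cN_{\fq}$ be the set of psh germs $\varphi\not\equiv-\infty$ such that $|\fq|^2e^{-2\varphi}$ is integrable on no neighborhood of $o$.

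\begin{definition}[\cite{BGMY23}]\label{def-weight}
A germ $\Phi\in\cN_{\fq}$ is a \emph{Zhou weight} related to $|\fq|^2$ if
\begin{enumerate}
\item $|z|^{2N}|\fq|^2e^{-2\Phi}$ is integrable near $o$ for some integer $N>0$;
\item $\Psi\in\cN_{\fq}$ and $\Phi\preceq\Psi$ imply $\Psi\preceq\Phi$.
\end{enumerate}
Put $\sigma(\varphi,\Phi)\coloneqq\sup\{c\ge0\colon\varphi\preceq c\Phi\}$. An \emph{analytic Zhou valuation} related to $|\fq|^2$ is a valuation on $\cO_o$ of the form $f\mapsto\sigma(\log|f|,\Phi)$ with $\Phi$ as above.
\end{definition}

In \cite[Section 11]{BGZ25}, condition (1) is replaced by $N\log|z|\preceq\Phi$, which implies it. The weights constructed below have this stronger property, so our proof covers both definitions.

\subsection{Algebraic Zhou valuations and the main theorems}
The next definition was modeled on a description of analytic Zhou valuations in \cite{BGY23}. We write $\fa^v_\bullet$ for the sequence of valuation ideals of $v$.

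\begin{definition}[\cite{BGZ25}]\label{def-Zhou}
The \emph{(algebraic) Zhou valuations} related to a nonzero ideal $\fq$ are the maximal elements of $\{v\in\Val_X^*\colon\lct^{\fq}(\fa^v_\bullet)\le1\}$.
\end{definition}

The first theorem is \cite[Theorem 1.4]{BGZ25}. There, (4) is asserted only when $\fq=\cO_X$ or $\dim X\le2$; the general case is due to \cite{BGM+26}.

\begin{theorem}\label{thm-A}
For every nonzero ideal $\fq$ on $X$, the following hold.
\begin{enumerate}
\item Every finite jumping number $\lct^{\fq}(\fa_\bullet)$ is computed by a Zhou valuation related to $\fq$.
\item If $v$ is a Zhou valuation related to $\fq$, then $A(v)=1-v(\fq)$ and $v$ computes $\lct^{\fq}(\fa^v_\bullet)$.
\item Conjecture \ref{conj-JM} holds on $X$ if and only if the Zhou valuations on $X$, related to arbitrary nonzero ideals, are all quasi-monomial.
\item \textup{(Theorem \ref{thm-qm})} Every Zhou valuation related to $\fq$ is quasi-monomial.
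\end{enumerate}
\end{theorem}

Given another nonzero ideal $\fq'$, a small $\varepsilon_{\fq'}>0$ and $t>-\varepsilon_{\fq'}$, the \emph{mixed jumping numbers} of \cite{BGZ25} are
\[
\lct(\fq,t\cdot\fq';\fa)\coloneqq\inf_E\frac{A(\ord_E)+\ord_E(\fq)+t\ord_E(\fq')}{\ord_E(\fa)}
\]
and $\lct(\fq,t\cdot\fq';\fa_\bullet)\coloneqq\sup_m m\cdot\lct(\fq,t\cdot\fq';\fa_m)$. The \emph{Tian functions} of a valuation $v$ are
\[
\cT_{\fq'}(t)\coloneqq\lct(\fq,t\cdot\fq';\fa^v_\bullet),\qquad t\in(-\varepsilon_{\fq'},+\infty).
\]

\begin{theorem}[{\cite[Theorem 1.5]{BGZ25}}]\label{thm-B}
Fix an ideal $\fq\ne0$ and a valuation $v\in\Val_X^*$ of finite log discrepancy.
\begin{enumerate}
\item $v$ computes $\lct^{\fq}(\fa^v_\bullet)$ if and only if all the functions $\cT_{\fq'}$ are linear on $[0,+\infty)$.
\item $v$ is a Zhou valuation related to $\fq$ if and only if $\lct^{\fq}(\fa^v_\bullet)=1$ and all the functions $\cT_{\fq'}$ are linear on $[0,+\infty)$ and differentiable at $0$.
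\end{enumerate}
\end{theorem}

The last theorem compares Definitions \ref{def-weight} and \ref{def-Zhou}.

\begin{theorem}[{\cite[Theorem 1.6]{BGZ25}}]\label{thm-C}
For a nonzero ideal $\fq\subseteq\cO_o$, the analytic Zhou valuations related to $|\fq|^2$ are exactly the algebraic Zhou valuations $v$ on $\Spec\cO_o$ related to $\fq$ that satisfy $v(\fm)>0$.
\end{theorem}

\subsection{The method and its sources}
The sublevel sets of $A$ are compact. This gives at once
\[
\cT_{\fq'}(t)=\min_{w\ge v}\big(A(w)+w(\fq)+t\,w(\fq')\big),
\]
and identifies the Zhou valuations with the maximal elements of the compact set
\[
\cK_{\fq}\coloneqq\{w\in\Val_X\colon A(w)+w(\fq)\le1\}.
\]
Theorem \ref{thm-A}(1)--(3) and Theorem \ref{thm-B} then become elementary statements about minimizers. Theorem \ref{thm-A}(4) needs one application of local vanishing. Theorem \ref{thm-C} needs Demailly's approximation and strong openness, as it does in \cite{BGZ25}, but no longer depends on Theorem \ref{thm-B}. In contrast to \cite{BGZ25}, we do not use asymptotic multiplier ideals, subadditivity, enlargements of graded sequences, the existence theorems for computing valuations in \cite{JM12,JM14}, or any known case of Conjecture \ref{conj-JM}.

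Compactness arguments of this kind are well established; see \cite{BFJ08}, \cite[Proposition 5.9]{JM12} and \cite{Can17}. The description by $\cK_{\fq}$ is a strict form of a criterion in \cite[Theorem 7.8]{JM12}. It is equivalent to \cite[Lemma 2.11]{BGM+26}, which is deduced there from the results of \cite{BGZ25}; we reverse the order.

The plan of our proof of Theorem \ref{thm-A}(4), a division property followed by a count in the value semigroup, is taken from \cite[Section 1.3]{BGM+26}. That paper reduces to affine space, passes to $\cO_o$, and obtains the division property from Tian functions, strong openness and Skoda's $L^2$ division theorem. We replace these steps by Lemma \ref{lem-lift}, which is proved directly on an excellent local ring. We claim no novelty for the count. Other borrowed ideas are credited where they occur.

\subsection*{Organization}
Section \ref{sec-prelim} lists the algebraic facts that we quote. Section \ref{sec-max} contains the compactness argument and the proof of Theorem \ref{thm-A}(1)--(3). Sections \ref{sec-qm}, \ref{sec-Tian} and \ref{sec-an} are independent of one another, and prove Theorem \ref{thm-A}(4), Theorem \ref{thm-B} and Theorem \ref{thm-C} respectively.

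\subsection*{Notations and Conventions}
\begin{itemize}[leftmargin=1em]
\item We assume $\dim X\ge1$, since otherwise the theorems are vacuous. ``Linear'' allows a constant term.
\item A graded sequence satisfies $\fa_m\fa_l\subseteq\fa_{m+l}$ and has a nonzero term. The index $m$ runs only over the positive integers with $\fa_m\ne0$.
\item A \emph{model} is a proper birational morphism $Y\to X$ with $Y$ regular. Its relative canonical divisor $K_{Y/X}$ is effective and exceptional. A \emph{log-smooth pair} $(Y,\sum E_i)$ is a model with a reduced simple normal crossing divisor off which $Y\to X$ is an isomorphism. It is a \emph{log resolution} of given nonzero ideals if each of them pulls back to the ideal of a divisor supported on $\sum E_i$. Any finite set of nonzero ideals has one \cite{Tem08,Tem18}.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

In this section, we fix notation and state the standard results used later.

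\subsection{Valuations}
Let $\Val_X$ be the set of real valuations $w$ of $K(X)$ having a center $c_X(w)$ on $X$, and $\Val_X^*$ the subset of nontrivial ones. For a nonzero ideal $\fa$, let $w(\fa)$ be the minimum of $w$ on the stalk of $\fa$ at $c_X(w)$. These numbers determine $w$. We write $w\ge v$ if $w(\fa)\ge v(\fa)$ for all $\fa$, and give $\Val_X$ the coarsest topology making all the maps $w\mapsto w(\fa)$ continuous. For a $\bfQ$-divisor $D$ on a model $Y$, the number $w(D)$ is defined by local equations at $c_Y(w)$.

For $v\in\Val_X^*$, the ideal $\fa^v_m$ is $\{f\colon v(f)\ge m\}$ on affine open sets containing $c_X(v)$, and is the unit ideal on the others. By \cite[Lemma 2.4]{JM12},
\begin{equation}\label{eq-order}
v(\fa^v_\bullet)=1,\qquad\text{and}\qquad w(\fa^v_\bullet)\ge1\iff w\ge v.
\end{equation}

A valuation is \emph{quasi-monomial} if it is monomial in a regular system of parameters at some point of some model. Let $\kappa_v$ be the residue field of $v$, and $\mathrm{rat.rk}(v)$ the dimension of the $\bfQ$-span of its values.

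\begin{proposition}[{see \cite[Section 3.2 and Proposition 3.7]{JM12}}]\label{prop-Abh}
If $v\in\Val_X$ has center $\xi$, then $\mathrm{rat.rk}(v)+\mathrm{tr.deg}(\kappa_v/\kappa(\xi))\le\dim\cO_{X,\xi}$. Equality holds exactly when $v$ is quasi-monomial.
\end{proposition}

\subsection{Log discrepancy}
For a prime divisor $E$ on a model $Y$, one sets $A(\ord_E)=1+\ord_E(K_{Y/X})$. This is extended to $\Val_X$ by
\begin{equation}\label{eq-A}
A(w)=A_X(w)\coloneqq\sup_{(Y,\sum E_i)}\ \sum_i w(E_i)A(\ord_{E_i})\in[0,+\infty],
\end{equation}
the supremum being taken over all log-smooth pairs.

\begin{proposition}[{\cite[Section 5]{JM12}}]\label{prop-A}
The log discrepancy has the following properties.
\begin{enumerate}
\item It is lower semicontinuous, homogeneous of degree one, and positive on $\Val_X^*$.
\item $A_X(w)$ depends only on $w$ and the local ring at $c_X(w)$. For every model $Y$, we have $A_X(w)=A_Y(w)+w(K_{Y/X})$.
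\item \textup{(Izumi's inequality)} If $\xi=c_X(w)$ and $A(w)<+\infty$, then $w(f)\le A(w)\ord_\xi(f)$ for all nonzero $f\in\cO_{X,\xi}$.
\end{enumerate}
\end{proposition}

On a log resolution $(Y,\sum E_i)$ of an ideal $\fc$ we have $w(\fc)=\sum_iw(E_i)\ord_{E_i}(\fc)$. So \eqref{eq-A} gives a constant $C_{\fc}>0$ with
\begin{equation}\label{eq-bound}
w(\fc)\le C_{\fc}\,A(w)\qquad\text{for all }w\in\Val_X.
\end{equation}

\subsection{Local vanishing}
The following case of relative Kawamata--Viehweg vanishing is used only in Section \ref{sec-qm}. See \cite[Theorem 9.4.1]{Laz04} for varieties and \cite[Theorem A]{Mur25} for $\bfQ$-schemes.

\begin{theorem}\label{thm-vanishing}
Suppose that $X$ is the spectrum of a local ring. Let $Y$ be a log resolution of a nonzero ideal $\fc$, with $\fc\cdot\cO_Y=\cO_Y(-F)$, and let $c\in\bfQ_{>0}$. Then $H^1\big(Y,\cO_Y(K_{Y/X}-\lfloor cF\rfloor)\big)=0$.
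\end{theorem}

\section{Zhou valuations as maximal elements of a compact set}\label{sec-max}

In this section, we prove Theorem \ref{thm-A}(1)--(3). Fix nonzero ideals $\fq,\fq'$, take $0<\varepsilon_{\fq'}\le1/(2C_{\fq'})$, and for $t>-\varepsilon_{\fq'}$ put
\[
B(w)\coloneqq A(w)+w(\fq),\qquad B_t(w)\coloneqq B(w)+t\,w(\fq').
\]
The function $B_t$ is lower semicontinuous and homogeneous, and $B_t\ge A/2$ by \eqref{eq-bound}.

\begin{lemma}\label{lem-compact}
For $0\le c<+\infty$, the closed sets $\{A\le c\}$ and $\{B_t\le c\}$ are compact. In particular, $\cK_{\fq}=\{B\le1\}$ is compact.
\end{lemma}

\begin{proof}
As $B_t\ge A/2$, it suffices to treat $A$. Cover $X$ by finitely many affine open sets $\Spec R$. Each principal ideal $(f)$ of $R$ extends to an ideal on $X$. By \eqref{eq-bound}, there are constants $C_f$ such that every valuation in $\{A\le c\}$ centered on $\Spec R$ is a point of $\prod_{0\ne f\in R}[0,cC_f]$. The valuation axioms define a closed subset of this product. It is compact by Tychonoff's theorem, and it maps continuously to $\Val_X$ because ideals of $R$ are finitely generated. Thus $\{A\le c\}$ is a closed subset of a finite union of compact sets.
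\end{proof}

\begin{proposition}\label{prop-min}
For every graded sequence $\fa_\bullet$,
\[
\lct(\fq,t\cdot\fq';\fa_\bullet)=\inf\{B_t(w)\colon w\in\Val_X,\ w(\fa_\bullet)\ge1\}.
\]
If this number is finite, then the infimum is attained and positive.
\end{proposition}

\begin{proof}
First consider one nonzero ideal $\fa\ne\cO_X$. Take a log resolution $(Y,\sum E_i)$ of $\fa,\fq,\fq'$, and let $\mu$ be the least of the ratios $B_t(\ord_{E_i})/\ord_{E_i}(\fa)$ with nonzero denominator. Since $B_t\ge0$, \eqref{eq-A} gives $B_t(w)\ge\sum_iw(E_i)B_t(\ord_{E_i})\ge\mu\,w(\fa)$ for all $w$. Hence
\begin{equation}\label{eq-single}
\lct(\fq,t\cdot\fq';\fa)=\min\{B_t(w)\colon w(\fa)\ge1\},
\end{equation}
both sides being $\mu$. For $\fa=\cO_X$, both sides are $+\infty$.

Now let $\lambda=\lct(\fq,t\cdot\fq';\fa_\bullet)$. If $w(\fa_\bullet)\ge1$, then $w(\fa_m)\ge m$ for all $m$, so $\lambda\le B_t(w)$ by \eqref{eq-single}. If $\lambda<+\infty$, then the closed compact sets
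\[
W_m\coloneqq\{w\colon B_t(w)\le\lambda,\ w(\fa_m)\ge m\}
\]
are nonempty by \eqref{eq-single}. Moreover $W_{ml}\subseteq W_m\cap W_l$, since $\fa_{ml}$ contains $\fa_m^l$ and $\fa_l^m$. So the $W_m$ have a common point. It attains the infimum, and it is nontrivial, whence $\lambda>0$.
\end{proof}

By \eqref{eq-order}, for $v\in\Val_X^*$ the proposition reads
\begin{equation}\label{eq-min}
\lct^{\fq}(\fa^v_\bullet)=\min_{w\ge v}B(w),\qquad \cT_{\fq'}(t)=\min_{w\ge v}B_t(w).
\end{equation}
Let $M_v$ be the set of $w\ge v$ at which the first minimum is attained. If $A(v)<+\infty$, then $M_v$ is compact, and $v$ computes $\lct^{\fq}(\fa^v_\bullet)$ if and only if $v\in M_v$.

\begin{proposition}\label{prop-max}
Every element of $\cK_{\fq}$ lies below a maximal one. For $v\in\Val_X^*$, the following are equivalent:
\begin{enumerate}
\item $v$ is a Zhou valuation related to $\fq$;
\item $v$ is a maximal element of $\cK_{\fq}$;
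\item $\lct^{\fq}(\fa^v_\bullet)=1$ and $M_v=\{v\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a chain $(w_i)$ in $\cK_{\fq}$, the closed sets $\{w\in\cK_{\fq}\colon w\ge w_i\}$ are nonempty and nested, so they have a common point. Zorn's lemma gives the first assertion.

By \eqref{eq-min}, $\lct^{\fq}(\fa^v_\bullet)\le1$ if and only if $v$ lies below an element of $\cK_{\fq}$. A subset of an ordered set has the same maximal elements as its downward closure, so (1) and (2) are equivalent.

If (2) holds, then $B(v)=1$, because $v\le v/B(v)\in\cK_{\fq}$. Also $B(w)>1$ for every $w\ge v$ other than $v$. This gives (3). Conversely, (3) implies that $v$ is the only $w\ge v$ in $\cK_{\fq}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}(1)--(3)]
(1) Let $\lambda=\lct^{\fq}(\fa_\bullet)$. Proposition \ref{prop-min} gives $w$ with $B(w)=\lambda>0$ and $w(\fa_\bullet)\ge1$. Choose a maximal element $v\ge w/\lambda$ of $\cK_{\fq}$. It is a Zhou valuation, and $B(v)/v(\fa_\bullet)\le\lambda$. The opposite inequality is Proposition \ref{prop-min} applied to $v/v(\fa_\bullet)$.

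(2) This is contained in Proposition \ref{prop-max}(3).

(3) If all Zhou valuations are quasi-monomial, the conjecture follows from (1). Conversely, let $v$ be a Zhou valuation related to $\fq$, and let a quasi-monomial $w$ compute $\lct^{\fq}(\fa^v_\bullet)$. Then $w/w(\fa^v_\bullet)\in M_v=\{v\}$, so $v$ is quasi-monomial.
\end{proof}

\section{Quasi-monomiality of Zhou valuations}\label{sec-qm}

When $\fq=\cO_X$ or $\dim X\le2$, the last argument deduces Theorem \ref{thm-A}(4) from \cite{Xu20} and \cite[Section 9]{JM12}, which is how \cite{BGZ25} proceeds. In this section, we give a direct proof that uses neither.

\begin{theorem}\label{thm-qm}
A Zhou valuation $v$ related to any nonzero ideal $\fq$ on $X$ is quasi-monomial.
\end{theorem}

\subsection{Reduction to a local ring}
Choose $t_1,\ldots,t_s\in K(X)$ of value zero whose residues form a transcendence basis of $\kappa_v$ over $\kappa(c_X(v))$. Take a model $X'$ on which each $t_i$ defines a morphism to $\mathbf{P}^1$, and let $(R,\fm,\kappa)$ be its local ring at the center of $v$. Either $t_i$ or $1/t_i$ belongs to $R$, and it has value zero, so $t_i$ is a unit of $R$. Hence $\kappa_v/\kappa$ is algebraic.

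Pick a germ $q_0$ of $\fq$ at $c_X(v)$ with $v(q_0)=v(\fq)$, and let $q\in R$ be its product with a local equation of $K_{X'/X}$. By Proposition \ref{prop-A}(2), every $w\in\Val_{\Spec R}$ satisfies
\[
A_{\Spec R}(w)+w(q)=A_X(w)+w(q_0)\ge A_X(w)+w(\fq),
\]
with equality for $w=v$. Also, $w\ge v$ on $\Spec R$ implies $w\ge v$ on $X$. So by Proposition \ref{prop-max}, $v$ is a maximal element of $\cK_{(q)}\subseteq\Val_{\Spec R}$.

By Proposition \ref{prop-Abh} applied on $X'$, it suffices to prove $\mathrm{rat.rk}(v)\ge\dim R$. For the rest of this section, we therefore work under the following assumptions:
\begin{center}
$X=\Spec R$, \quad $v(\fm)>0$, \quad $\kappa_v/\kappa$ is algebraic, \quad $v$ is maximal in $\cK_{(q)}$.
\end{center}

\subsection{A lifting lemma}
Let $\Gamma=v(K(X)^*)$, and let
\[
S\coloneqq\{\gamma\in\Gamma\colon N\gamma\in v(R\setminus\{0\})\text{ for some integer }N\ge1\}
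\]
be the saturation of the value semigroup. The next proof uses vanishing in the manner of the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM98}.

\begin{lemma}\label{lem-lift}
For every $\phi\in K(X)^*$ with $v(\phi)\in S$, there is $f\in R$ such that $v(q\phi-f)>v(q\phi)$.
\end{lemma}

\begin{proof}
Write $Nv(\phi)=v(h)$ with $0\ne h\in R$, and put $\psi=\phi^N/h$. Then $v(\psi)=0$, and the residue of $\psi$ is algebraic over $\kappa$. So $v(P(\psi))>0$ for some monic $P\in R[T]$.

The closed compact sets $W_m=\{w\in\cK_{(q)}\colon w(\fa^v_m)\ge m\}$ satisfy $W_{ml}\subseteq W_m\cap W_l$. Their intersection is $\{v\}$, by \eqref{eq-order} and the maximality of $v$. Hence one of them lies in the open set $\{w\colon w(P(\psi))>0\}$. Fix such an $m$. By rescaling, every $w\in\Val_X^*$ satisfies
\begin{equation}\label{eq-near}
A(w)+w(q)\le\tfrac1m w(\fa^v_m)\quad\Longrightarrow\quad w(P(\psi))>0.
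\end{equation}

Write $\psi=a/b$ with $a,b\in R$, and let $(Y,D)$ be a log resolution of $\fa^v_m$, $(h)$ and $(a,b)$. With $\fa^v_m\cdot\cO_Y=\cO_Y(-F)$, set
\[
L\coloneqq\tfrac1mF+\tfrac1N\operatorname{div}_Y(h),\qquad
\cL\coloneqq\cO_Y(K_{Y/X}-\lfloor L\rfloor).
\]
We regard sections of $\cL$ as rational functions. Theorem \ref{thm-vanishing}, for $\fc=h^m(\fa^v_m)^N$ and $c=1/(mN)$, gives $H^1(Y,\cL)=0$.

Let $U\subseteq Y$ be the open set on which $\psi$ is regular. On $U$ we have $\operatorname{div}(\phi)\ge\frac1N\operatorname{div}(h)\ge0$. At a point $y\notin U$, the function $1/\psi$ lies in the maximal ideal of $\cO_{Y,y}$, because $(a,b)\cO_{Y,y}$ is principal. In particular $c_Y(v)\in U$.

We claim that a prime divisor $E\subseteq Y$ which meets $U$, and along which $q\phi$ has a pole as a rational section of $\cL$, is contained in $U$. Indeed, the pole gives $A(\ord_E)+\ord_E(q\phi)\le\ord_E(L)$, and $\ord_E(\phi)\ge\frac1N\ord_E(h)$ since $E$ meets $U$. So $\ord_E(P(\psi))>0$ by \eqref{eq-near}. If $E$ contained a point $y\notin U$, then $P(\psi)$ would be $\psi^{\deg P}$ times a unit of $\cO_{Y,y}$, and $\ord_E(P(\psi))\le0$. This proves the claim.

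Let $V$ be the complement in $Y$ of the finitely many such divisors. Then $Y=U\cup V$ and $q\phi\in\cL(U\cap V)$. As $H^1(Y,\cL)=0$, the Mayer--Vietoris sequence yields
\[
q\phi=f+g,\qquad f\in\cL(V),\quad g\in\cL(U).
\]
Both $\cL$ and $\cO_Y$ are subsheaves of $\cO_Y(K_{Y/X})$, and $q\phi$ is regular on $U$. Therefore $f\in H^0(Y,\cO_Y(K_{Y/X}))=R$.

It remains to estimate $v(g)$. We have $L-\lfloor L\rfloor\le\theta D$ for some $0<\theta<1$, and $v(D)\le A_Y(v)$ by \eqref{eq-A} on $Y$. Since $0<A_Y(v)<+\infty$, it follows that $v(L-\lfloor L\rfloor)<A_Y(v)=A(v)-v(K_{Y/X})$. As $c_Y(v)\in U$, we conclude that
\[
v(g)\ge v(\lfloor L\rfloor)-v(K_{Y/X})>v(L)-A(v)\ge1+v(\phi)-A(v)\ge v(q\phi).\qedhere
\]
\end{proof}

\subsection{Counting values}

\begin{proof}[Proof of Theorem \ref{thm-qm}]
Lemma \ref{lem-lift} has two consequences. First, $v(q)+S\subseteq v(R\setminus\{0\})$. Each ideal $\fa^v_p$ contains a power of $\fm$, so it has finite colength, and $v$ takes only finitely many values below $p$ on $R$. Hence $S_\lambda\coloneqq S\cap[0,\lambda]$ is finite for every $\lambda$. Second, consider the $R$-linear map from the ideal $\{f\in R\colon v(f)\ge v(q)\}$ to $\kappa_v$ which sends $f$ to the residue of $f/q$. It is onto, by the case $v(\phi)=0$ of the lemma. Hence $d\coloneqq[\kappa_v:\kappa]$ is finite.

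Let $r=\mathrm{rat.rk}(v)$ and $n=\dim R$. Choose $e_1,\ldots,e_r\in v(R\setminus\{0\})$ forming a basis of $\Gamma\otimes\bfQ$, and put $c=1+\sum e_i$. For an integer $p\ge1$ and $\gamma=\sum a_ie_i\in S_p$, set
\begin{align*}
\gamma'&\coloneqq\sum\lceil a_i/p\rceil e_i=\gamma/p+\sum\big(\lceil a_i/p\rceil-a_i/p\big)e_i,\\
\gamma''&\coloneqq\gamma-\sum\lfloor a_i\rfloor e_i=\sum\big(a_i-\lfloor a_i\rfloor\big)e_i.
\end{align*}
Both belong to $\Gamma$, are nonnegative rational combinations of elements of $S$, and are at most $c$. So both belong to $S_c$. Now $\gamma'$ confines each $a_i$ to a half-open interval of length $p$, while $\gamma''$ determines it modulo $1$. Thus $\#S_p\le(\#S_c)^2p^r$.

Each nonzero quotient $\{v\ge\gamma\}/\{v>\gamma\}$ of ideals of $R$ embeds in $\kappa_v$, on dividing by an element of value $\gamma$. So its length is at most $d$. Finally $\fa^v_p\subseteq\fm^p$, by Izumi's inequality and $A(v)\le1$. Altogether,
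\[
\frac{p^n}{n!}\le\length(R/\fm^p)\le\length(R/\fa^v_p)\le d\cdot\#S_p\le d\,(\#S_c)^2p^r
\]
for all $p$. Hence $r\ge n$, as required.
\end{proof}

\section{Linearity and differentiability of Tian functions}\label{sec-Tian}

In this section, we deduce Theorem \ref{thm-B} from \eqref{eq-min}. Let $v\in\Val_X^*$ with $A(v)<+\infty$, and put $\lambda=\lct^{\fq}(\fa^v_\bullet)\le B(v)$. Products of ideals are used below as in \cite[Section 9]{BGZ25}, and the proof of (2) is the usual argument for Danskin's theorem on the derivative of a minimum \cite{Dan66}.

\begin{proof}[Proof of Theorem \ref{thm-B}(1)]
Every $w\ge v$ satisfies $B(w)\ge\lambda$ and $w(\fq')\ge v(\fq')$. So \eqref{eq-min} gives
\begin{equation}\label{eq-sandwich}
\lambda+t\,v(\fq')\le\cT_{\fq'}(t)\le B(v)+t\,v(\fq'),\qquad t\ge0.
\end{equation}
If $v\in M_v$, the two bounds agree, and $\cT_{\fq'}$ is linear on $[0,+\infty)$.

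Conversely, suppose that every $\cT_{\fq'}$ is linear there. Its slope is $v(\fq')$ by \eqref{eq-sandwich}. So a valuation $w\ge v$ realizing $\cT_{\fq'}(1)$ satisfies $B(w)+w(\fq')=\lambda+v(\fq')$, which forces it to lie in the closed set
\[
M(\fq')\coloneqq\{w\in M_v\colon w(\fq')=v(\fq')\}.
\]
Thus all these sets are nonempty. Since $w\ge v$ on $M_v$, we have $M(\fq')\cap M(\fq'')=M(\fq'\fq'')$. By the compactness of $M_v$ they have a common point, which can only be $v$. Hence $v\in M_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}(2)]
By part (1) and Proposition \ref{prop-max}, it suffices to prove the following: if $v\in M_v$, then $M_v=\{v\}$ if and only if every $\cT_{\fq'}$ is differentiable at $0$.

For $w\in M_v$ we have $\cT_{\fq'}(t)\le\lambda+t\,w(\fq')$ near $0$, with equality at $0$. If the derivative at $0$ exists, it therefore equals $w(\fq')$. So differentiability for all $\fq'$ implies that $M_v$ has only one point.

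Conversely, assume $M_v=\{v\}$. The right derivative at $0$ is $v(\fq')$ by \eqref{eq-sandwich}. For $-\varepsilon_{\fq'}<t<0$, let $w_t\ge v$ realize $\cT_{\fq'}(t)$. Then
\begin{equation}\label{eq-left}
\lambda+t\,w_t(\fq')\le B_t(w_t)=\cT_{\fq'}(t)\le\lambda+t\,v(\fq').
\end{equation}
As $A\le2B_t$, all $w_t$ lie in the compact set $\{A\le2\lambda\}$. So $w_t(\fq')$ is bounded, and $B(w_t)\le\lambda+O(|t|)$. By lower semicontinuity, every cluster point of the net $(w_t)$ as $t\to0^-$ belongs to $M_v=\{v\}$. Hence $w_t\to v$, and \eqref{eq-left} shows that the left derivative is also $v(\fq')$.
\end{proof}

\section{Comparison with analytic Zhou valuations}\label{sec-an}

In this section, we prove Theorem \ref{thm-C}. Let $X=\Spec\cO_o$. All psh germs are assumed not to be identically $-\infty$, and $\cJ(\varphi)$ is the ideal of those $f\in\cO_o$ for which $|f|^2e^{-2\varphi}$ is integrable near $o$. We quote four facts, in which $\fa,\fb,\fq$ are nonzero ideals.
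\begin{enumerate}[label=\textup{(\alph*)}]
\item For $c>0$, we have $c\log|\fb|\in\cN_{\fq}$ if and only if $\lct^{\fq}(\fb)\le c$. This is the change of variables on a log resolution; see \cite[Proposition 1.7]{DK01} and \cite[Section 3]{JM14}.
\item If $\log|\fa|\preceq\log|\fb|$, then $\fa$ lies in the integral closure of $\fb$ \cite{LT08}. Hence $w(\fa)\ge w(\fb)$ for all $w\in\Val_X$.
\item (Demailly's approximation \cite{Dem92}; see also \cite[Section 4]{DK01}.) Every psh germ satisfies $\cJ(\varphi)\ne0$ and $\varphi\preceq\log|\cJ(\varphi)|$.
\item (Strong openness \cite{GZ15a,GZ15b}; see also \cite[Main Theorem (ii)]{Hie14}.) Let $\varphi_j$ and $\varphi$ be psh on a common neighborhood of $o$, with $\varphi_j$ increasing to $\varphi$ almost everywhere. If all $\varphi_j\in\cN_{\fq}$, then $\varphi\in\cN_{\fq}$.
\end{enumerate}

\subsection{Valuations of psh germs}
For $w\in\Val_X$ and a psh germ $\varphi$, define
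\[
w(\varphi)\coloneqq\sup\big\{w(\fb)/k\colon k\varphi\preceq\log|\fb|\big\}\in[0,+\infty],
\]
where $k$ runs over the positive integers and $\fb$ over the nonzero ideals. This number is increasing in $w$, and $\varphi\preceq\psi$ implies $w(\varphi)\ge w(\psi)$. Moreover, for $c>0$,
\[
w(\log|\fa|)=w(\fa),\quad w(c\varphi)=c\,w(\varphi),\quad w(\max\{\varphi,\psi\})=\min\{w(\varphi),w(\psi)\}.
\]
The first identity follows from (b). The second holds for rational $c$ by taking powers of $\fb$, and then for all $c$ by monotonicity. For the third, note that $k\varphi\preceq\log|\fb|$ and $l\psi\preceq\log|\fc|$ imply $kl\max\{\varphi,\psi\}\preceq\log|\fb^l+\fc^k|$.

The next lemma is a form of the valuative criterion of integrability (cf.\ \cite{BFJ08,JM14}). The pointwise inequality in its proof is of the type used for equisingular approximation in \cite{DPS01}.

\begin{lemma}\label{lem-criterion}
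A psh germ $\varphi$ belongs to $\cN_{\fq}$ if and only if $w(\varphi)\ge1$ for some $w\in\cK_{\fq}$.
\end{lemma}

\begin{proof}
Suppose that $w\in\cK_{\fq}$ and $w(\varphi)\ge1$. We may assume $\varphi\le0$. For $c>1$, there are $k$ and $\fb$ with $c\varphi\preceq\frac1k\log|\fb|$ and $w(\fb)\ge k$. Then $\lct^{\fq}(\fb)\le1/k$ by \eqref{eq-single}, so $c\varphi\in\cN_{\fq}$ by (a). Letting $c$ decrease to $1$, we get $\varphi\in\cN_{\fq}$ from (d).

Conversely, let $\varphi\in\cN_{\fq}$. Put $\fb_k=\cJ((k+1)\varphi)$ and $\psi_l=\max_{1\le k\le l}\frac1k\log|\fb_k|$. At each point near $o$, either $\psi_l\le\varphi$, or $|\fb_k|>e^{k\varphi}$ for some $k\le l$. Hence, almost everywhere,
\[
e^{-2\varphi}\le e^{-2\psi_l}+\sum_{k=1}^l|\fb_k|^2e^{-2(k+1)\varphi}.
\]
The last sum is integrable near $o$, so $\psi_l\in\cN_{\fq}$. Now $\psi_l=\frac1{l!}\log|\fc|+O(1)$ with $\fc=\sum_{k\le l}\fb_k^{l!/k}$. By (a) and \eqref{eq-single}, some $w\in\cK_{\fq}$ satisfies $w(\fc)\ge l!$, that is, $w(\fb_k)\ge k$ for all $k\le l$. Since $\cK_{\fq}$ is compact, a single $w\in\cK_{\fq}$ does so for all $k$. By (c), $w(\varphi)\ge k/(k+1)$ for all $k$.
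\end{proof}

\subsection{The weight of an algebraic Zhou valuation}
We obtain the weight as an envelope, following the construction of extremal weights in \cite[Section 4]{Ras06}; see also \cite[Theorem 5.13]{BFJ08}.

\begin{proposition}\label{prop-Green}
Let $v$ be an algebraic Zhou valuation related to $\fq$ with $v(\fm)>0$. There is a Zhou weight $G_v\ge\log|z|/v(\fm)$ related to $|\fq|^2$ such that every psh germ $\varphi$ satisfies
\begin{equation}\label{eq-Green}
v(\varphi)\ge1\iff\varphi\preceq G_v.
\end{equation}
Consequently, $\sigma(\varphi,G_v)=v(\varphi)$.
\end{proposition}

\begin{proof}
Let $\cF$ be the family of psh functions $u\le0$ on the unit ball with $v(u)\ge1$. It contains $g\coloneqq\log|z|/v(\fm)$ and is stable under finite maxima. Let $G_v$ be the upper semicontinuous regularization of $\sup\cF$. It is psh, and by Choquet's lemma some increasing sequence in $\cF$ converges to it almost everywhere. Lemma \ref{lem-criterion} gives $\cF\subseteq\cN_{\fq}$, so $G_v\in\cN_{\fq}$ by (d).

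Suppose that $v(\varphi)\ge1$, where $\varphi$ is defined near $\{|z|\le\rho\}$ and $0<\rho<1$. After subtracting a constant, we may assume $\varphi\le\log(\rho/2)/v(\fm)$ on this ball. The function equal to $\max\{\varphi,g\}$ for $|z|<\rho$ and to $g$ for $\rho/2<|z|<1$ is then well defined and belongs to $\cF$. This proves ``$\Rightarrow$'' in \eqref{eq-Green}.

Next let $\Psi\in\cN_{\fq}$ satisfy $G_v\preceq\Psi$. By Lemma \ref{lem-criterion}, $w(\Psi)\ge1$ for some $w\in\cK_{\fq}$. For every nonzero ideal $\fa$ with $v(\fa)>0$, the previous paragraph gives $\log|\fa|/v(\fa)\preceq G_v\preceq\Psi$, so $w(\fa)\ge v(\fa)$. Thus $w\ge v$, and $w=v$ by Proposition \ref{prop-max}. Hence $v(\Psi)\ge1$, and so $\Psi\preceq G_v$. Together with $G_v\ge g$, this shows that $G_v$ is a Zhou weight.

The case $\Psi=G_v$ gives $v(G_v)\ge1$, which proves ``$\Leftarrow$'' in \eqref{eq-Green}. The last assertion follows by applying \eqref{eq-Green} to $\varphi/c$ for all $c>0$.
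\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
If $v$ is an algebraic Zhou valuation related to $\fq$ with $v(\fm)>0$, then $v(f)=\sigma(\log|f|,G_v)$ by Proposition \ref{prop-Green}. So $v$ is an analytic Zhou valuation related to $|\fq|^2$.

Conversely, let $\Phi$ be a Zhou weight related to $|\fq|^2$. By Lemma \ref{lem-criterion} and Proposition \ref{prop-max}, there is an algebraic Zhou valuation $w$ related to $\fq$ with $w(\Phi)\ge1$. If $w(\fm)=0$, then $w\in\cK_{\fq\fm^N}$ for all $N$, and Lemma \ref{lem-criterion} contradicts Definition \ref{def-weight}(1). So $w(\fm)>0$, and \eqref{eq-Green} gives $\Phi\preceq G_w$. As $G_w\in\cN_{\fq}$, Definition \ref{def-weight}(2) yields $\Phi=G_w+O(1)$. Therefore $\sigma(\log|f|,\Phi)=w(f)$ for all $f$, that is, the analytic Zhou valuation defined by $\Phi$ is $w$.
\end{proof}

\end{document}
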